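# A short proof of the Causin–Pirola bounds for the cup product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causin and Pirola bounded the kernel of $\bigwedge^2H^1(X,\mathbb C)\to H^2(X,\mathbb C)$ for a compact Kähler manifold $X$ without Albanese fibrations. We give a short proof of their theorem. In the main case, $q=2\dim X$, the arithmetic–geometric mean inequality replaces Adams' theorem on vector fields on spheres, and no K-theory is needed. For surfaces with $q=5$, one Stiefel–Whitney class replaces the geometry of determinantal varieties.

## 1. Introduction

Let $X$ be a connected compact Kähler manifold of dimension $n\ge1$. Put $V=H^0(X,\Omega^1_X)$ and $q=\dim V$, and let
$$\phi:\textstyle\bigwedge^2H^1(X,\mathbb C)\to H^2(X,\mathbb C)$$
be the cup product. As in [CP], the hypothesis that $X$ has *no Albanese fibration* is used in the following form.

> **(H)** If $k\le n$ and $\beta_1,\dots,\beta_k\in V$ are linearly independent, then $\beta_1\wedge\dots\wedge\beta_k\ne0$ on $X$.

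The translation between fibrations and (H) is Catanese's generalized Castelnuovo–de Franchis theorem [Cat]. The introduction of [CP] prints $k<n$, but the case $k=n$ is used there and is needed. Without it, a product of two curves of genus 2 would contradict part 2 below.

**Theorem (Causin–Pirola [CP]).** *Suppose that $X$ has no Albanese fibration.*

1. *If $q\le 2n-1$, then $\phi$ is injective.*
2. *If $q=2n=2^c(2b+1)$, with $b,c$ integers, then $\dim\ker\phi\le 2c+3$.*
3. *If $q=5$ and $n=2$, then $\dim\ker\phi\le14$.*

### Previous proofs

The real $(1,1)$-part of $\ker\phi$ is a space $K$ of Hermitian matrices. A positivity argument of [CP] shows that its nonzero elements have rank at least $2n$. The difficulty is to bound $\dim K$ in parts 2 and 3.

For part 2, [CP] quotes the theorem of Adams, Lax and Phillips [ALP] on spaces of invertible matrices, which rests on Adams' solution of the vector field problem [A]. The shortest route I know to the bound needed from [ALP] is the one in Causin's paper [Cau]. It still requires the complex K-theory of real projective spaces.

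For part 3, [CP] applies a theorem of Friedland and Libgober [FL], resolves a determinantal variety, and computes an Euler characteristic. Causin, Mendes Lopes and Pirola [CMP] later gave a shorter argument, which also treats surfaces with $q=2^k+1$. It uses the Harris–Tu degree formula for the variety of matrices of rank at most 2. It then studies the mod 2 fundamental classes of two singular pieces of the real locus, and of cones over them.

### What is new

* **Part 2 becomes elementary.** We show that, in a suitable basis of $V$, *every matrix in $K$ has scalar square* (Proposition 2). The bound follows by repeatedly halving the dimension. The extra information comes from taking the $n$-th power of a relation in the cohomology ring, so we never need to bound arbitrary spaces of invertible matrices.
* **Part 3 reduces to multiplying three linear factors mod 2.** The argument uses only the basic properties of Stiefel–Whitney classes on a Grassmannian. It needs no degree formula and no singular or real algebraic varieties.

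The rank estimate in §2, and with it part 1, follows [CP]. The bounds on the $(2,0)$-part of the kernel are classical. All of these are proved below, and the proof of the theorem occupies §§2–4.

Section 5 is an optional complement. It uses Proposition 2 to improve the bound 7 to the sharp bound 6 when $n=2$ and $q=4$.

## 2. The rank estimate and part 1

Given a basis $e=(e_1,\dots,e_q)$ of $V$ and a $q\times q$ matrix $A=(a_{jk})$, define classes in $H^2(X,\mathbb C)$ by
$$\Omega_A=\Big[\,i\sum_{j,k}a_{jk}\,e_j\wedge\bar e_k\Big],\qquad x_j=[\,i\,e_j\wedge\bar e_j\,].$$
Put
$$K=\{A\text{ Hermitian}:\Omega_A=0\},\qquad Z=\ker\big(\phi|_{\bigwedge^2V}\big).$$
Since $\phi$ respects the Hodge decomposition and complex conjugation,
$$\dim_{\mathbb C}\ker\phi=\dim_{\mathbb R}K+2\dim_{\mathbb C}Z.\tag{1}$$
If $A$ is Hermitian with eigenvalues $a_j$, then $\Omega_A=\sum a_jx_j$ after a unitary change of the basis $e$.

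The classes $x_j$ commute and satisfy $x_j^2=0$. For $I\subset\{1,\dots,q\}$ write $x_I=\prod_{j\in I}x_j$. If $\eta$ is a Kähler form, then
$$p_I(e):=\int_Xx_I\,\eta^{\,n-|I|}>0\qquad\text{whenever }|I|\le n.\tag{2}$$
Indeed, the integrand is a positive volume form at the points where the $e_j$, $j\in I$, are independent, and it vanishes elsewhere. By (H), such points exist.

**Lemma 1.** *Every nonzero element of $K$ or $Z$ has rank at least $2n$.*

*Proof.* Suppose that $0\ne A\in K$ has rank less than $2n$. Diagonalize it, so that $\sum a_jx_j=0$, and let $J=\{j:a_j<0\}$. Replacing $A$ by $-A$ if necessary, we may assume that $|J|\le n-1$ and that some $a_j$ is positive. Multiplying by $x_J\,\eta^{\,n-1-|J|}$ and integrating gives
$$0=\sum_{a_j>0}a_j\,p_{J\cup\{j\}}>0,$$
a contradiction.

An element of $Z$ of rank $2r>0$ has the form $\sum_{j=1}^re_j\wedge e_{r+j}$ in some basis. Multiplying by $e_2\wedge\dots\wedge e_r$ shows that $e_1\wedge\dots\wedge e_{r+1}$ is zero in cohomology. By (2), this forces $r+1>n$. ∎

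If $q\le2n-1$, the lemma gives $K=0$ and $Z=0$. By (1), **part 1 follows.**

## 3. Part 2

Let $q=2n$. In this section $I$ ranges over the $n$-element subsets of $\{1,\dots,q\}$, and $I'$ denotes the complement of $I$.

**Proposition 2.** *There is a basis of $V$ in which $A^2$ is a scalar matrix for every $A\in K$.*

*Proof.* For a basis $e$, put
$$F(e)=\sum_Ip_I(e)=\frac1{n!}\int_X(x_1+\dots+x_q)^n.$$
The second expression shows that $F$ is invariant under unitary changes of basis. Fix a basis $e^0$, viewed as a column of forms. We minimize $F$ over the bases $ge^0$ with $|\det g|=1$.

*Step 1: the minimum exists.* By (2) and compactness, there is $\varepsilon>0$ such that $p_{\{1,\dots,n\}}(ue^0)\ge\varepsilon$ for all unitary $u$. Write $g=u'du$, with $u,u'$ unitary and $d$ diagonal with entries $d_1\ge\dots\ge d_q>0$. Since $d_1\cdots d_q=1$,
$$F(ge^0)=F(due^0)\ge\varepsilon(d_1\cdots d_n)^2=\varepsilon\prod_{j=1}^n\frac{d_j}{d_{q+1-j}}\ge\varepsilon\frac{d_1}{d_q}\ge\varepsilon d_1=\varepsilon\|g\|.$$
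So the sublevel sets are compact, and a minimizing basis $e$ exists.

*Step 2: a minimizing basis works.* Let $0\ne A\in K$. After a unitary change of $e$, which preserves minimality and conjugates $A$, we have $\sum a_jx_j=0$. By Lemma 1 no $a_j$ is zero, so we may rescale $A$ to get $\prod_j|a_j|=1$. Put $a_I=\prod_{j\in I}a_j$.

Raise the relation
$$\sum_{j\in I}a_jx_j=-\sum_{j\in I'}a_jx_j$$
to the $n$-th power and integrate. This gives $|a_I|\,p_I=|a_{I'}|\,p_{I'}$. Since $|a_I|\,|a_{I'}|=1$, it follows that
$$|a_I|\,p_I=\sqrt{p_I\,p_{I'}}.\tag{3}$$
The basis $\tilde e_j=|a_j|^{1/2}e_j$ is also a competitor in the minimization. Hence
$$F(e)\le F(\tilde e)=\sum_I|a_I|\,p_I=\sum_I\sqrt{p_I\,p_{I'}}\le\sum_I\frac{p_I+p_{I'}}2=F(e).$$
Equality forces $p_I=p_{I'}$ for every $I$, and then (3) gives $|a_I|=1$ for every $I$. Comparing two sets $I$ that differ by exchanging one element, we see that all the $|a_j|$ are equal. Thus $A^2$ is scalar. ∎

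Use this basis, and let $A_1,\dots,A_m$ be an orthonormal basis of $K$ for the inner product $\frac1q\operatorname{tr}(AB)$. Polarizing the identity $A^2=\frac1q\operatorname{tr}(A^2)\cdot1$ gives
$$A_j^2=1,\qquad A_jA_k=-A_kA_j\quad(j\ne k).\tag{4}$$

It is classical, going back to Hurwitz and Radon, that (4) forces $2^{\lfloor m/2\rfloor}$ to divide $q$. Here is the proof. If $m\ge2$, then $B=iA_1A_2$ satisfies $B^2=1$. The matrix $A_1$ anticommutes with $B$, so it exchanges the two eigenspaces of $B$, and each has dimension $q/2$. The matrices $A_3,\dots,A_m$ commute with $B$, so they act on these eigenspaces and still satisfy (4). Now use induction on $m$.

Therefore $\dim K=m\le2c+1$.

By Lemma 1, every nonzero element of $Z$ is an invertible skew-symmetric matrix. Every two-dimensional complex space of square matrices contains a nonzero singular matrix, so $\dim Z\le1$. By (1), $\dim\ker\phi\le2c+3$. **This proves part 2.**

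## 4. Part 3

Let $n=2$ and $q=5$. By Lemma 1, the linear space $\mathbb P(Z)\subset\mathbb P(\bigwedge^2V)=\mathbb P^9$ misses the six-dimensional Grassmannian of decomposable elements. So $\dim Z\le3$. By (1), it remains to prove that $\dim K\le8$.

We use the classical obstruction to embedding a vector bundle in a trivial one, as in the non-immersion results of [MS, §4]. Cohomology in this section has coefficients in $\mathbb Z/2$. We need the following textbook facts [MS, Hu].

* We have $w(E\oplus E')=w(E)w(E')$, and $w_k(E)=0$ for $k>\operatorname{rank}_{\mathbb R}E$.
* A complex line bundle has $w=1+c_1 \bmod 2$.
* Pullback to the flag bundle of a complex vector bundle is injective in cohomology (the splitting principle).
* For a real bundle of rank $d$ on a closed $d$-manifold, $w_d$ counts the zeros of a transverse section mod 2.

Let $G$ be the Grassmannian of 3-planes $S\subset\mathbb C^5$, and let $Q$ be the bundle with fibres $\mathbb C^5/S$. Let $E$ be the real bundle of rank 9 whose fibre at $S$ consists of the Hermitian matrices with image in $S$.

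By Lemma 1, every fibre of $E$ meets $K$ only in $0$. So $E$ embeds in the trivial bundle with fibre $\mathrm{Herm}_5/K$, where $\mathrm{Herm}_5$ is the 25-dimensional space of Hermitian matrices. The quotient bundle $N$ satisfies
$$\operatorname{rank}N=16-\dim K,\qquad w(N)=w(E)^{-1}.$$
It therefore suffices to show that $w_8(N)\ne0$.

By the splitting principle, we may compute with an orthogonal decomposition $S=L_1\oplus L_2\oplus L_3$ into line bundles. Put $t_j=w_2(L_j)$. Separating diagonal and off-diagonal entries gives $E=\mathbb R^3\oplus\bigoplus_{j<k}\operatorname{Hom}(L_j,L_k)$. Hence
$$w(E)=(1+t_1+t_2)(1+t_1+t_3)(1+t_2+t_3)=1+u+v,$$
where $u=\sum_{j\le k}t_jt_k$ has degree 4 and $v$ has degree 6. The degree 8 part of $(1+u+v)^{-1}$ is $u^2$. Also $w(Q)=\prod_j(1+t_j)^{-1}$, so $w_4(Q)=u$. Thus
$$w_8(N)=w_4(Q)^2.$$

Three independent vectors $b_1,b_2,b_3\in\mathbb C^5$ define a section of $Q^{\oplus3}$ whose only zero is their span $S_0$. This zero is transverse: in the chart of graphs of linear maps $f:S_0\to S_0^\perp$, the section is $f\mapsto-(f(b_1),f(b_2),f(b_3))$. Therefore
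$$w_4(Q)^3=w_{12}(Q^{\oplus3})\ne0,$$
and in particular $w_8(N)\neq0$.

So $\dim K\le8$, and $\dim\ker\phi\le8+2\cdot3=14$. **This proves part 3 and completes the proof of the theorem.** ∎

## 5. Complement: the sharp bound for surfaces with $q=4$

For $n=2$ and $q=4$, the theorem gives $\dim\ker\phi\le7$. The relations (4) give more.

**Proposition 3.** *If $X$ satisfies (H), $n=2$ and $q=4$, then $\dim\ker\phi\le6$.*

*Proof.* We know that $\dim K\le5$ and $\dim Z\le1$. So it suffices to show that $\dim K=5$ implies $Z=0$. Take the basis $e$ and the matrices $A_1,\dots,A_5$ of §3.

Let $H$ be the operator on $\bigwedge^2V$ with entries $H_{JI}=\int_Xe_I\wedge\bar e_J$, where $e_I=e_j\wedge e_k$ for $I=\{j<k\}$. Then $H\ne0$ and $Z\subset\ker H$. Expanding the square gives
$$\int_X\Omega_B^2=2\operatorname{tr}\big(H\cdot\textstyle\bigwedge^2B\big)$$
for every matrix $B$. Put $R_j=\bigwedge^2A_j$, take $B=A_j(1+tC)$, and differentiate at $t=0$. Since $\Omega_{A_j}=0$, we get
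$$\operatorname{tr}(HR_jD_C)=0,\qquad\text{where }D_C(y\wedge z)=Cy\wedge z+y\wedge Cz.$$
By the standard isomorphism $\mathfrak{sl}_4\cong\mathfrak{so}_6$, the operators $D_C$ include all operators that are skew for the wedge pairing on $\bigwedge^2V$. They also include the scalars. So each $HR_j$ is symmetric for this pairing and has trace zero.

By (4), each $A_j$ has eigenvalues $1,1,-1,-1$, and the $R_j$ are commuting involutions preserving the wedge pairing. Diagonalize them in a basis $f_0,\dots,f_5$ that is orthonormal for this pairing. The formula $2\operatorname{tr}\bigwedge^2M=(\operatorname{tr}M)^2-\operatorname{tr}M^2$ gives
$$\operatorname{tr}R_j=-2,\qquad \operatorname{tr}(R_jR_k)=2\quad(j\ne k).$$
So each $R_j$ fixes exactly two of the $f_a$, and any two of these five pairs share exactly one element. Five such pairs must have a common element. After renumbering, $R_j$ fixes $f_0$ and $f_j$ and negates the other four vectors.

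Write $R_jf_a=\epsilon_{ja}f_a$, and let $(h_{ab})$ be the matrix of $H$ in this basis. The symmetry of $HR_j$ says that $h_{ab}=\epsilon_{ja}\epsilon_{jb}h_{ba}$. For $a\ne b$, the sign $\epsilon_{ja}\epsilon_{jb}$ takes both values as $j$ varies, so $H$ is diagonal.

Finally, $\operatorname{tr}(HR_j)=0$ says that $h_{00}+h_{jj}=\frac12\operatorname{tr}H$ for $j=1,\dots,5$. Hence $H$ is a nonzero multiple of $\operatorname{diag}(3,1,1,1,1,1)$. It is invertible, so $Z=0$. ∎

Schoen surfaces satisfy (H), and it was known that they have $6\le\dim\ker\phi\le7$ [CMR]. Their kernel therefore has dimension exactly 6, and Proposition 3 is sharp.

The proposition also excludes the value $c_1^2=17$, left open in [CP], for minimal surfaces with $q=4$ and $p_g=5$. By [BNP], such a surface has $c_1^2\ge16$, with equality if it has a pencil of genus at least 2. Otherwise (H) holds, and $Z\ne0$ because $p_g<6$. Then $\dim K\le4$, so $h^{1,1}\ge12$ and $c_2=2-4q+2p_g+h^{1,1}\ge8$. Noether's formula gives $c_1^2=24-c_2\le16$. Thus $c_1^2=16$ in all cases.
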